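# A one-sided viewpoint on benign overfitting: a short proof of the sharp rate for the minimum $\ell_2$-norm interpolant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecué and Shang determined the prediction error of the minimum $\ell_2$-norm interpolant in the Gaussian linear model, up to constants and for every signal. They also extended the upper bound to symmetric designs with $\log N$ moments. We give a short, self-contained proof of both results. The upper bound needs only two *lower* bounds on the design matrix. Both come from one lemma, applied to the matrix and to its transpose. The proof uses no Dvoretzky–Milman theorem, no net and no chaining. It is the same for Gaussian and heavy-tailed data, and it shows that four moments suffice, without symmetry.

## 1. Introduction

An estimator can fit noisy data exactly and still predict well. This is known as *benign overfitting*, and linear regression is the setting where it is best understood. The sharp rate was identified in [4, 18, 11]. The purpose of this paper is to reprove the main results of Lecué and Shang [11, Theorems 3 and 4] with as few tools as possible.

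### 1.1 The model and the estimator

Fix $K\ge3$. Call a random vector or matrix *standard* if its entries are independent, with mean $0$, variance $1$ and fourth moment at most $K$. We observe
$$y=\mathbb X\beta^*+\xi,\qquad \mathbb X=\mathbb Z\Sigma^{1/2}\in\mathbb R^{N\times p}.$$
Here $\mathbb Z$ is standard, and $\xi$ is $\sigma_\xi$ times a standard vector independent of $\mathbb Z$. The covariance $\Sigma$ need not be diagonal. In the *Gaussian case*, all the standard entries are $\mathcal N(0,1)$. We take $p$ finite; Remark 1 covers $p=\infty$.

The estimator is $\hat\beta=\mathbb X^+y$, where $\mathbb X^+$ is the pseudo-inverse. When $\mathbb X$ has rank $N$, we have $\mathbb X^+=\mathbb X^\top(\mathbb X\mathbb X^\top)^{-1}$, and $\hat\beta$ is the solution of $\mathbb X\beta=y$ of least Euclidean norm. Its prediction error is $\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2$.

### 1.2 Organization of the paper

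Section 2 proves the two properties of $\mathbb X$ that we need, and Section 3 draws their deterministic consequences. Sections 4 and 5 state general upper and lower bounds and deduce the Gaussian result. Section 6 deduces the heavy-tailed result. The two general bounds are proved in the appendices.

### 1.3 Notation

The eigenvalues of $\Sigma$ are $\sigma_1\ge\dots\ge\sigma_p>0$, with orthonormal eigenvectors $u_j$. Put $\beta_j^*=\langle\beta^*,u_j\rangle$. For $J\subset[p]$, put
$$\beta_J^*=\sum_{j\in J}\beta_j^*u_j,\qquad \Sigma_J=\sum_{j\in J}\sigma_ju_ju_j^\top.$$
The operator and Hilbert–Schmidt norms are $\|\cdot\|_{op}$ and $\|\cdot\|_{HS}$. The sign $\lesssim$ hides a constant depending only on $K$, which is absolute in the Gaussian case.

For $b\ge1$, let
$$k=k_b^*=\min\{0\le l<p:\ \operatorname{Tr}(\Sigma_{l+1:p})\ge bN\sigma_{l+1}\},$$
with $\min\emptyset=\infty$. The rate in [11] is
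$$r^*=\max\left\{\sigma_\xi\sqrt{\frac kN},\ \ \sigma_\xi\frac{\sqrt{N\operatorname{Tr}(\Sigma_{k+1:p}^2)}}{\operatorname{Tr}(\Sigma_{k+1:p})},\ \ \|\Sigma^{1/2}\beta^*_{k+1:p}\|_2,\ \ \|\Sigma^{-1/2}\beta^*_{1:k}\|_2\frac{\operatorname{Tr}(\Sigma_{k+1:p})}N\right\}.$$

### 1.4 Earlier proofs

Bartlett, Long, Lugosi and Tsigler [4] introduced $k_b^*$ and found the two variance terms of $r^*$. Tsigler and Bartlett [18] found the two bias terms. They analyse the first $k$ coordinates of $\hat\beta$ separately from the others, and they need the condition number of the tail Gram matrix $\mathbb Z\Sigma_{k+1:p}\mathbb Z^\top$ to be bounded.

Lecué and Shang [11] obtained exponential confidence, a lower bound for each fixed signal, and the heavy-tailed extension. They treat $\hat\beta_{1:k}$ as a regularized empirical risk minimizer and apply a localization argument. For heavy tails, they prove a Dvoretzky–Milman theorem by the method of [3] and invoke Tikhomirov's theorem on sample covariance matrices.

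That approach is developed further in [9] for kernels and in [1] for $\ell_q$ norms, again through Dvoretzky–Milman theorems. For $q=2$, the weak-moment setting of [1] has diagonal $\Sigma$ and $4+\varepsilon$ moments. Other routes are Gaussian comparison [10] and the finer random matrix analysis of [6]. The elementary analysis of ridge regression in [13] needs a positive penalty.

The work closest to ours in its ingredients is that of Chinot and Lerasle [7]. For Gaussian design, they combine a bound on the least singular value of $\mathbb X$ with a bound on a quadratic process. Their estimate holds for arbitrary noise. It involves $\|\beta^*\|_2$ and $\|\xi\|_2/\sqrt N$, so it does not give $r^*$.

### 1.5 A question

The proofs in [18, 11] bound random matrices from above as well as from below. With heavy tails, the bounds from above are the expensive ones.

> *Can the rate $r^*$ be obtained from lower bounds on singular values alone?*

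### 1.6 Contribution

- **Lower bounds suffice** (Proposition 2). We never solve for $\hat\beta_{1:k}$, and we never bound a condition number. The sharp bias term comes from squaring a crude bound on $\ker\mathbb X$. This step is the Aubin–Nitsche trick, known in kernel interpolation as error doubling [17].
- **One lemma gives both lower bounds** (Lemma 3). Its proof is the Gaussian smoothing, or PAC-Bayesian, argument of [2, 14, 12, 19], written as one application of Jensen's inequality.
- **The lower bound on the error is proved one coordinate at a time.** We borrow the leave-one-column-out formula from [4, 18] and the sign symmetry from [11, 15]. The argument treats bias and variance together and bounds the first moment directly.

### 1.7 The main result in the Gaussian case

**Theorem 1.** *There are absolute constants $\kappa,c_0,c_1>0$ such that the following holds in the Gaussian case. If $b\ge1/\kappa$ and $k_b^*\le\kappa N$, then with probability at least $1-11\exp(-k_b^*/16)$,*
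$$\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\le c_0r^*.$$
*Moreover, $\mathbb E\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\ge c_1r^*/b$. This lower bound holds whenever $b\ge1/\kappa$ and $k_b^*\le N/2$.*

In [11], one takes $b=4/\kappa_{DM}$ and $k_b^*\le\kappa_{iso}N$. There $\kappa_{DM}$ and $\kappa_{iso}$ are unspecified small constants, which may be decreased freely. Thus Theorem 1 contains [11, Theorem 3], without its hypothesis $\sigma_1N\gtrsim\operatorname{Tr}(\Sigma_{k+1:p})$. By Jensen's inequality, it also gives the second-moment lower bound [11, Theorem 10].

### 1.8 The main result in the heavy-tailed case

**Theorem 2.** *There are constants $\kappa',c_0>0$, depending only on $K$, such that the following holds in the model of Section 1.1. If $b\ge1/\kappa'$ and $1\le k_b^*\le\kappa'N$, then with probability at least $1-1/k_b^*$,*
$$\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\le c_0r^*.$$

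Section 6 checks that this contains [11, Theorem 4].

## 2. Two one-sided properties of the design matrix

### 2.1 Linear images of one random vector

Set
$$\delta(t)=e^{-t/4}\ \text{ in the Gaussian case},\qquad \delta(t)=\frac K{4t}\ \text{ otherwise}.$$

**Lemma 1.** *Let $\zeta$ be a standard vector, $B$ a fixed matrix and $t>0$. With probability at least $1-\delta(t)$,*
$$\|B\zeta\|_2^2\le2\|B\|_{HS}^2+t\|B\|_{op}^2.$$

*Proof.* Normalize so that $\|B\|_{op}=1$. Put $Q=B^\top B$ and $m=\operatorname{Tr}Q=\mathbb E\|B\zeta\|_2^2$. Then
$$\operatorname{Var}\|B\zeta\|_2^2=\sum_iQ_{ii}^2(\mathbb E\zeta_i^4-1)+2\sum_{i\ne l}Q_{il}^2\le K\operatorname{Tr}(Q^2)\le Km.$$
By Chebyshev's inequality, the failure probability is at most $Km/(m+t)^2\le K/(4t)$.

In the Gaussian case, let $q_i\in[0,1]$ be the eigenvalues of $Q$. Apply Markov's inequality to $\mathbb Ee^{\|B\zeta\|_2^2/4}=\prod_i(1-q_i/2)^{-1/2}\le e^{m/2}$. ∎

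Let $W$ be a standard matrix, and let $B,C$ be fixed, with $\|B\|_{op}\le1$ and $m=\|B\|_{HS}^2>0$. The linear map $W\mapsto BWC$ has Hilbert–Schmidt norm $\sqrt m\|C\|_{HS}$ and operator norm at most $\|C\|_{HS}$. Lemma 1 with $t=m$ therefore gives
$$\|BWC\|_{HS}^2\le3m\|C\|_{HS}^2\quad\text{with probability at least }1-\delta(m).\tag{1}$$

The next lemma is a small-ball estimate of a known type [16]. We prove it with characteristic functions, in the manner of Esseen [8]. For non-Gaussian data we use one outside fact, Gaussian concentration [5, Chapters 3 and 5]: if $F$ is a $1$-Lipschitz function of $g\sim\mathcal N(0,I)$, then $\operatorname{Var}F\le1$ and $\mathbb P(F\le\mathbb EF-s)\le e^{-s^2/2}$ for all $s\ge0$.

**Lemma 2.** *There is $\eta=\eta(K)\in(0,1/32]$ such that, for every standard vector $\zeta$ and every $B$ with $\|B\|_{op}\le1$,*
$$\mathbb E\exp(-\|B\zeta\|_2^2/2)\le3\exp(-8\eta\|B\|_{HS}^2).$$
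*In the Gaussian case we may, and do, take $\eta=1/32$.*

*Proof.* Put $m=\|B\|_{HS}^2$. In the Gaussian case, the left side equals $\prod_i(1+q_i)^{-1/2}\le e^{-m/4}$.

In general, let $\varphi_i$ be the characteristic function of $\zeta_i$. For $|t|\le1/K$, Taylor's formula gives
$$|\varphi_i(t)|\le1-t^2/2+K|t|^3/6\le e^{-t^2/3}.$$
Hence $|\varphi_i|\le e^{-\psi^2/3}$ on $\mathbb R$, where $\psi(t)=\min\{|t|,(1/K-|t|)_+\}$. Let $g\sim\mathcal N(0,I)$, $h=B^\top g$ and $F=(\sum_i\psi(h_i)^2)^{1/2}$. Then
$$\mathbb Ee^{-\|B\zeta\|_2^2/2}=\mathbb E_g\mathbb E_\zeta e^{\mathrm i\langle g,B\zeta\rangle}=\mathbb E_g\prod_i\varphi_i(h_i)\le\mathbb Ee^{-F^2/3}.$$

Each $h_i$ is a centered Gaussian variable of variance at most $1$, and these variances sum to $m$. Since $\psi(t)=|t|$ for $|t|\le1/(2K)$,
$$\mathbb EF^2\ge cm,\qquad\text{where }c=\mathbb E\big[g_1^2\mathbf 1\{|g_1|\le1/(2K)\}\big].$$
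The function $F$ is $1$-Lipschitz in $g$. So $\mu=\mathbb EF$ satisfies $\mu^2\ge cm-1$, and
$$\mathbb Ee^{-F^2/3}\le\mathbb P(F\le\mu/2)+e^{-\mu^2/12}\le2e^{-\mu^2/12}\le3e^{-cm/12}.$$
Take $\eta=c/96$. ∎

### 2.2 A uniform lower bound

Write $\epsilon(m)=3e^{-2\eta m}+\delta(m)$.

**Lemma 3.** *Let $W$ be a standard matrix. Let $B,C$ be fixed matrices with $\|B\|_{op}\le1$, $\|B\|_{HS}^2=m>0$ and $\|C\|_{HS}^2\le\eta$. With probability at least $1-\epsilon(m)$, for all $x$,*
$$\|BWCx\|_2^2+\|x\|_2^2\ge\eta m\|Cx\|_2^2.$$

*Proof.* Put $Y=BWC$. With $g\sim\mathcal N(0,I)$, define
$$\Xi=\mathbb E_g\exp\Big(8\eta m\,\mathbf 1\{\|Cg\|_2\ge1\}-\tfrac12\|Yg\|_2^2\Big).$$
If $v$ is a unit vector, then $Wv$ is standard, because
$$\mathbb E(Wv)_i^4=3+\sum_lv_l^4(\mathbb EW_{il}^4-3)\le K.$$
Apply Lemma 2 with $v=Cg/\|Cg\|_2$ whenever $\|Cg\|_2\ge1$. For the other $g$, the integrand is at most $1$. Thus $\mathbb E\,\Xi\le3$. By Markov's inequality and (1), with probability at least $1-\epsilon(m)$,
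$$\log\Xi\le2\eta m\qquad\text{and}\qquad\|Y\|_{HS}^2\le3\eta m.$$

Work on this event. By homogeneity, it suffices to consider $x$ with $\|Cx\|_2=1$. Then $\|C(x+g)\|_2\ge1$ whenever $\langle Cx,Cg\rangle\ge0$, which has probability at least $1/2$. Rewrite $\Xi$ by the change of variables
$$\mathbb Ef(g)=\mathbb E\big[f(x+g)e^{-\langle x,g\rangle-\|x\|_2^2/2}\big],$$
and apply Jensen's inequality:
$$2\eta m\ge\log\Xi\ge4\eta m-\tfrac12\big(\|Yx\|_2^2+\|Y\|_{HS}^2+\|x\|_2^2\big).$$
Therefore $\|Yx\|_2^2+\|x\|_2^2\ge\eta m$. ∎

### 2.3 Application to the columns and to the rows

From now on, $\kappa=\eta^2/4$.

**Definition 1.** For $J\subsetneq[p]$, put $\lambda=\operatorname{Tr}(\Sigma_{J^c})/N$. The set $J$ is *admissible* if
$$\text{(a)}\ \ \|\Sigma_{J^c}\|_{op}\le\kappa\lambda,\qquad\qquad\text{(b)}\ \ \sum_{j\in J}\Big(1\wedge\frac{\sigma_j}\lambda\Big)\le\kappa N.$$

**Proposition 1.** *Under* (a), *with probability at least $1-\epsilon(N/\kappa)$,*
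$$\mathbb X\mathbb X^\top\succeq\mathbb Z\Sigma_{J^c}\mathbb Z^\top\succeq\tfrac\eta2N\lambda I_N.\tag{P1}$$
*Under* (b), *with probability at least $1-\epsilon(N)$,*
$$\tfrac1N\mathbb X^\top\mathbb X+\lambda I_p\succeq\kappa\Sigma.\tag{P2}$$

*Proof.* For (P1), apply Lemma 3 with
$$W=\mathbb Z^\top,\qquad B=(\kappa\lambda)^{-1/2}\Sigma_{J^c}^{1/2},\qquad C=\sqrt{\eta/N}\,I_N.$$
Here $m=N/\kappa$. The conclusion reads $\mathbb Z\Sigma_{J^c}\mathbb Z^\top\succeq(\eta-\kappa/\eta)N\lambda I_N$, and $\kappa/\eta=\eta/4$.

For (P2), put $S=N(\frac\eta2\Sigma+\frac{2\lambda}\eta I_p)$ and take $W=\mathbb Z$, $B=I_N$ and $C=\Sigma^{1/2}S^{-1/2}$. Here $m=N$, and
$$\|C\|_{HS}^2\le\frac2{\eta N}\sum_{j\in J}\Big(1\wedge\frac{\sigma_j}\lambda\Big)+\frac{\eta\operatorname{Tr}(\Sigma_{J^c})}{2N\lambda}\le\eta.$$
Lemma 3, with $x=S^{1/2}v$, gives $\mathbb X^\top\mathbb X+S\succeq\eta N\Sigma$. Equivalently,
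$$\tfrac\eta{2N}\mathbb X^\top\mathbb X+\lambda I_p\succeq\kappa\Sigma,$$
which implies (P2). ∎

## 3. The approach: the kernel and the row space of $\mathbb X$

This section is deterministic. Let $\Pi=I_p-\mathbb X^+\mathbb X$ be the orthogonal projection onto $\ker\mathbb X$, and put $M=\Sigma^{1/2}\mathbb X^+$. We have $\hat\beta-\beta^*=\mathbb X^+\xi-\Pi\beta^*$. Hence, for any $H\subset[p]$,
$$\Sigma^{1/2}(\hat\beta-\beta^*)=M\xi-(\Sigma^{1/2}\Pi\Sigma^{1/2})\,\Sigma^{-1/2}\beta_H^*-\Sigma^{1/2}\beta_{H^c}^*+M\mathbb X\beta_{H^c}^*.\tag{2}$$

**Proposition 2.** *If* (P1) *and* (P2) *hold, then for every $H\subset[p]$,*
$$\|\Sigma^{1/2}\Pi\Sigma^{1/2}\|_{op}\lesssim\lambda,\qquad\|M\|_{op}^2\lesssim\frac1N,\qquad\|M\|_{HS}^2\lesssim\frac{|H|}N+\frac{\|\mathbb Z\Sigma_{H^c}\|_{HS}^2}{N^2\lambda^2}.$$

*Proof.* For $v\in\ker\mathbb X$, (P2) says that $\kappa\|\Sigma^{1/2}v\|_2^2\le\lambda\|v\|_2^2$. Since $\Pi=\Pi\Pi^\top$,
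$$\|\Sigma^{1/2}\Pi\Sigma^{1/2}\|_{op}=\|\Sigma^{1/2}\Pi\|_{op}^2\le\lambda/\kappa.$$

For $v=\mathbb X^+a$, we have $\mathbb Xv=a$ and $\|v\|_2^2=a^\top(\mathbb X\mathbb X^\top)^{-1}a$. So (P2) and then (P1) give
$$\kappa\|Ma\|_2^2\le\frac{\|a\|_2^2}N+\lambda\|v\|_2^2\le\Big(1+\frac2\eta\Big)\frac{\|a\|_2^2}N.$$

Finally,
$$\|M\|_{HS}^2=\sum_j\|M^\top u_j\|_2^2,\qquad M^\top u_j=(\mathbb X\mathbb X^\top)^{-1}\mathbb Z\Sigma u_j.$$
Bound the terms with $j\in H$ by $\|M\|_{op}^2$, and the others by (P1). ∎

## 4. Main estimation result

Define
$$\rho(\lambda)^2=\sum_{j=1}^p\frac{\lambda^2\sigma_j(\beta_j^*)^2+\sigma_\xi^2\sigma_j^2/N}{(\sigma_j\vee\lambda)^2}.\tag{3}$$
Up to constants, this is the familiar risk of ridge regression with penalty $\lambda$ and fixed design covariance $\Sigma$; compare [18, 6].

**Theorem 3.** *Let $J$ be admissible and $t>0$. With probability at least $1-\delta(t)-4\delta(N)-6e^{-2\eta N}$,*
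$$\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\lesssim\rho(\lambda)+\sigma_\xi\sqrt{t/N}.$$

The proof is in Appendix A.

### 4.1 The choice $J=[k_b^*]$

Let $b\ge1/\kappa$, $k=k_b^*<\infty$ and $J=[k]$. The definition of $k$ and its minimality give
$$\sigma_j\le\lambda/b\quad(j>k),\qquad\qquad\sigma_j>\lambda/b\quad(j\le k).$$
So (a) holds, and (b) holds as soon as $k\le\kappa N$.

In (3), replace $\sigma_j\vee\lambda$ by $\sigma_j$ for $j\le k$ and by $\lambda$ for $j>k$. This divides each $\sigma_j\vee\lambda$ by a factor in $[1,b]$. It turns (3) into the sum of the squares of the four terms of $r^*$. Therefore
$$r^*/b\le\rho(\lambda)\le2r^*.\tag{4}$$

In the Gaussian case, Theorem 3 with $t=k$ now gives **the upper bound of Theorem 1**. Indeed, the failure probability is at most
$$e^{-k/4}+4e^{-N/4}+6e^{-N/16}\le11e^{-k/16}.$$
For $k=0$ the statement is empty.

### 4.2 Other choices of $J$, including $|J|>N$

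Theorem 3 also gives the general Gaussian bounds [11, Theorems 7–9], up to absolute constants. Those statements use a threshold $\lambda'\in[\kappa_{DM}\lambda/2,\lambda]$ and the sets $J_1=\{j\in J:\sigma_j\ge\lambda'\}$ and $J_2=J\setminus J_1$.

Their Dvoretzky condition implies $\|\Sigma_{J^c}\|_{op}\le\kappa_{DM}\lambda$. They further assume either $|J|\le\kappa_{iso}N$ or a fixed-point condition. The latter bounds the Gaussian mean width of $\Sigma_J^{1/2}B_2^p\cap\sqrt\lambda B_2^p$ by $\kappa_{RIP}\sqrt{N\lambda}$, where $B_2^p$ is the Euclidean unit ball. This set contains the ellipsoid with semi-axes $(\sigma_j\wedge\lambda)^{1/2}$, $j\in J$, whose squared width is at least $\frac12\sum_{j\in J}\sigma_j\wedge\lambda$. In both cases $J$ is admissible, once the three unspecified constants are small enough.

Take $t=|J_1|+\sum_{j\in J_2}\sigma_j/\lambda$, so that $t\le(\lambda/\lambda')\kappa N\lesssim N$. With probability at least $1-11e^{-ct}$, for an absolute constant $c>0$, the error is at most a constant times
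$$\sigma_\xi\sqrt{\frac tN}+\lambda\Big(\sum_{j\in J}\frac{(\beta_j^*)^2}{\sigma_j\vee\lambda}\Big)^{1/2}+\|\Sigma^{1/2}\beta_{J^c}^*\|_2+\sigma_\xi\frac{\sqrt{N\operatorname{Tr}(\Sigma_{J^c}^2)}}{\operatorname{Tr}(\Sigma_{J^c})}.$$
Their cases i) and ii) follow by bounding $\sigma_j\vee\lambda$ from below by $\lambda$ and by $\sigma_j\vee\lambda'$, respectively.

## 5. Lower bound on the prediction error

**Theorem 4.** *In the Gaussian case, suppose that $J$ satisfies* (a) *and $\sum_{j\in J}(1\wedge\sigma_j/\lambda)\le N/2$. Then, for every $\beta^*$,*
$$\mathbb E\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\gtrsim\rho(\lambda).$$

The proof is in Appendix B. Taking $J=[k_b^*]$ and using (4) gives **the lower bound of Theorem 1**.

## 6. The heavy-tailed case

Theorem 3 already applies to heavy tails, so it only remains to choose $t$.

*Proof of Theorem 2.* Put $\kappa'=\min\{\kappa,(2K+6/\eta)^{-1}\}$. By Section 4.1, $J=[k]$ is admissible. Apply Theorem 3 with $t=Kk$. By (4), the error is $\lesssim r^*$. The failure probability is at most
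$$\frac1{4k}+\frac KN+\frac3{\eta N}\le\frac1k.\qquad∎$$

In [11, Theorem 4], the rows of $\mathbb Z$ are symmetric with independent coordinates. Their marginals satisfy $\|\cdot\|_{L_q}\le Lq^{1/\alpha}\|\cdot\|_{L_2}$ for $2\le q\le R\log N$, and the noise has a bounded normalized moment of order greater than $4$. The probability asserted there is smaller than $1-1/k_b^*$, so we may assume $k_b^*\ge1$.

Take $\kappa_{iso}\le e^{-4/R}$. Then $1\le k_b^*\le\kappa_{iso}N$ forces $R\log N\ge4$, and hence $\mathbb E\mathbb Z_{ij}^4\le(4^{1/\alpha}L)^4$. Theorem 2 therefore applies. Its constants depend on $L$, $\alpha$ and the moment bound on the noise, as do those in the proof in [11].

**Remark 1 ($p=\infty$).** Let $\Sigma$ be trace class and $\beta^*\in\ell_2$. Lemmas 1 and 3 and inequality (1) extend to Hilbert–Schmidt operators. To see this, apply them to $BP_n$ and $P_nC$, where $P_n$ projects onto the first $n$ coordinates. The products $BP_nWP_nC$ converge to $BWC$ in mean square for the Hilbert–Schmidt norm, so the non-strict inequalities pass to the limit. No other step uses that $p$ is finite.

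## 7. Conclusion

- The upper bound $r^*$ follows from (P1), (P2) and tail bounds for three quadratic forms. The largest eigenvalue of the tail Gram matrix plays no role.
- The distribution of the data enters the upper bound only through the constant $\eta$ and the function $\delta$. This explains why the rate is the same for Gaussian data and for data with four moments.
- We use independence of the entries of $\mathbb Z$, as do Theorems 3 and 4 of [11]. We do not reprove the variant for dependent coordinates [11, Theorem 11], nor the two-sided embedding theorem on which it rests.

## Appendix A. Proof of Theorem 3

Take $H=\{j:\sigma_j>\lambda\}$, so that
$$\rho(\lambda)^2=\lambda^2\|\Sigma^{-1/2}\beta_H^*\|_2^2+\|\Sigma^{1/2}\beta_{H^c}^*\|_2^2+\frac{\sigma_\xi^2}N\Big(|H|+\frac{\operatorname{Tr}(\Sigma_{H^c}^2)}{\lambda^2}\Big).$$

By Proposition 1, (P1) and (P2) hold outside an event of probability at most $2\epsilon(N)$. Apply (1) twice, with $W=\mathbb Z$ and $B=I_N$. Outside an event of probability at most $2\delta(N)$,
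$$\|\mathbb X\beta_{H^c}^*\|_2^2\le3N\|\Sigma^{1/2}\beta_{H^c}^*\|_2^2,\qquad\|\mathbb Z\Sigma_{H^c}\|_{HS}^2\le3N\operatorname{Tr}(\Sigma_{H^c}^2).$$
Apply Lemma 1 to the noise, conditionally on $\mathbb X$. Outside an event of probability at most $\delta(t)$,
$$\|M\xi\|_2^2\le\sigma_\xi^2\big(2\|M\|_{HS}^2+t\|M\|_{op}^2\big).$$

When all these bounds hold, Proposition 2 gives
$$\|M\xi\|_2^2\lesssim\frac{\sigma_\xi^2}N\Big(|H|+\frac{\operatorname{Tr}(\Sigma_{H^c}^2)}{\lambda^2}+t\Big).$$
It also shows that the other three terms of (2) have total norm
$$\lesssim\lambda\|\Sigma^{-1/2}\beta_H^*\|_2+\|\Sigma^{1/2}\beta_{H^c}^*\|_2.$$
Adding the two estimates proves the theorem. ∎

## Appendix B. Proof of Theorem 4

The vectors $z_j=\mathbb Zu_j$ are independent $\mathcal N(0,I_N)$, and $\mathbb X\mathbb X^\top=\sum_j\sigma_jz_jz_j^\top$. This matrix is almost surely invertible, since (a) forces $p\ge N$.

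### B.1 Reduction to the diagonal of $\Pi$

Put $\Delta_j=\langle\Sigma^{1/2}(\hat\beta-\beta^*),u_j\rangle$ and $\pi_j=\langle\Pi u_j,u_j\rangle\in[0,1]$. Given $\mathbb X$, the variable $\Delta_j$ is Gaussian, with mean $-\sqrt{\sigma_j}\langle\Pi\beta^*,u_j\rangle$ and standard deviation $\sigma_\xi\|M^\top u_j\|_2$.

Replacing $z_j$ by $-z_j$ preserves the law of $\mathbb X$ and changes the sign of $\langle\Pi u_l,u_j\rangle$ for every $l\ne j$. Hence $\mathbb E\langle\Pi\beta^*,u_j\rangle=\beta_j^*\,\mathbb E\pi_j$. Also,
$$1-\pi_j=\sigma_jz_j^\top(\mathbb X\mathbb X^\top)^{-1}z_j=\langle M^\top u_j,z_j\rangle\le\|M^\top u_j\|_2\|z_j\|_2.$$
A variable with law $\mathcal N(\mu,\tau^2)$ has mean absolute value at least $\max\{|\mu|,\tau/2\}$. Therefore
$$\mathbb E|\Delta_j|\ge\max\Big\{\sqrt{\sigma_j}\,|\beta_j^*|\,\mathbb E\pi_j,\ \ \frac{\sigma_\xi}2\,\mathbb E\frac{1-\pi_j}{\|z_j\|_2}\Big\}.\tag{5}$$

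### B.2 The size of $\pi_j$

Fix $j$, and put $G=\sum_{l\ne j}\sigma_lz_lz_l^\top$ and $H=\{l:\sigma_l>\lambda\}$. The hypotheses give $H\subset J$, $|H|\le N/2$ and $\operatorname{Tr}(\Sigma_{H^c})\le2N\lambda$.

Let $a$ be the projection of $z_j$ onto the orthogonal complement of $\{z_l:l\in H\setminus\{j\}\}$. Each of the following four events has probability at least $7/8$.

1. Property (P1) holds. Here $\eta=1/32$, so $\epsilon(N/\kappa)\le4e^{-256N}$.
2. $\|z_j\|_2^2\le8N$. This is Markov's inequality.
3. $a^\top Ga\le16N^2\lambda$. Indeed, $a$ is independent of the $z_l$ with $l\notin H\cup\{j\}$. Thus $\mathbb E\,a^\top Ga\le\operatorname{Tr}(\Sigma_{H^c})\,\mathbb E\|a\|_2^2\le2N^2\lambda$, and Markov's inequality applies.
4. $\|a\|_2^2\ge N/400$. Indeed, $\|a\|_2^2$ has law $\chi_d^2$ with $d\ge N/2$. Chernoff's bound gives $\mathbb P(\chi_d^2\le d/200)\le(e/200)^{d/2}<1/8$.

Work on their intersection, which has probability at least $1/2$. By events 1 and 2 and condition (a),
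$$G\succeq(\eta/2-8\kappa)N\lambda I_N\succeq\tfrac\eta4N\lambda I_N.$$
The subtraction is needed only when $j\notin J$. Put $s=z_j^\top G^{-1}z_j$. Since $\langle a,z_j\rangle=\|a\|_2^2$, the Cauchy–Schwarz inequality gives
$$\frac1\lambda\lesssim\frac{\|a\|_2^4}{a^\top Ga}\le s\le\|G^{-1}\|_{op}\|z_j\|_2^2\lesssim\frac1\lambda.$$
By the Sherman–Morrison formula, $\pi_j=1/(1+\sigma_js)$. So, with probability at least $1/2$,
$$\pi_j\gtrsim\frac\lambda{\sigma_j\vee\lambda}\qquad\text{and}\qquad\frac{1-\pi_j}{\|z_j\|_2}\gtrsim\frac{\sigma_j}{\sqrt N\,(\sigma_j\vee\lambda)}.\tag{6}$$

### B.3 End of the proof

The left sides in (6) are always nonnegative, so their expectations obey the same bounds. By (5), $(\mathbb E|\Delta_j|)^2$ is at least a constant times the $j$-th term of (3). Convexity of the Euclidean norm gives
$$\mathbb E\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\ge\Big(\sum_j(\mathbb E|\Delta_j|)^2\Big)^{1/2}\gtrsim\rho(\lambda).\qquad∎$$
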